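# Sharp large deviations for the empirical distribution of the planar Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi$ be the discrete Gaussian free field on a square of side $N$, and let $\rho_N$ be the empirical distribution of the heights $\phi_x/\sqrt{(2\pi)^{-1}\log N}$. We prove a full large-deviation principle for $\rho_N$ at speed $\log N$, which describes the deviations produced by shifting the field. For every bounded Borel set $A$ of positive measure and every level $p<1$ beyond the reach of a shift, we prove that
$$\kappa_A(p)=-\lim_{N\to\infty}N^{-2J_A(p)}\log\mathbb P(\rho_N(A)\ge p)$$
exists. Here $J_A$ is the dilation exponent found by Louidor and Perkins for the branching random walk. The constant equals $4/\pi$ for all but countably many $p$. In general it is zero or is given by the vacuum energy of a $P(\phi)_2$ field theory. For an interval $A$, the conditioned field converges to a massive free field. The proof combines an integration of the short scales with transfer-operator inequalities.

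## 1. Introduction and main results

### 1.1. Introduction

Let $V=\{1,\dots,N-1\}^2$ and $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. If $B$ is a subset of $\mathbb Z^2$ or a discrete torus, let $\Delta_B$ be the Laplacian on $B$, with zero boundary values in the first case. Put $G_B^\mu=(\mu^2-\Delta_B)^{-1}$. The *free field of mass $\mu$ on $B$* is the centred Gaussian vector with covariance $G_B^\mu$; see [4] for background. Let $\mathbb P$ be the law of the massless field $\phi$ on $V$, and set
$$\ell=\frac{\log N}{2\pi},\qquad \rho_N=\frac1{|V|}\sum_{x\in V}\delta_{\phi_x/\sqrt\ell}.$$
The measure $\rho_N$ converges in probability to the standard Gaussian measure $\nu$. We study the decay of $\mathbb P(\rho_N(A)\ge p)$ for $p>\nu(A)$.

The question comes from the branching random walk, which is the tree model of this field. The $b^n$ particles in generation $n$ of a $b$-ary tree correspond to the $N^2$ sites, and the Gaussian limit is the central limit theorem of [3]. Louidor and Perkins [15] found two mechanisms for a deviation. If a translate of $\nu$ gives mass $p$ to $A$, the population is *shifted*. Otherwise it is kept together during a fraction $J_A(p)$ of the generations. This second mechanism is called *dilation*, and it gives $\log(-\log\mathbb P)\sim J_A(p)\,n\log b$.

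Louidor and Tsairi [16], Chen and He [8] and Zhang [18] treated other offspring and step laws. Recently Zhang and Zhu [19] proved a full large-deviation principle (LDP) in the shift regime, for regular trees with Weibull steps. All these works rely on the independence of subtrees. Where they treat dilation with at least two children per particle, they determine $\log(-\log\mathbb P)$ to first order.

For the free field itself, Bolthausen and Deuschel [5] treated dimensions three and higher, where the variance is bounded. In the plane, large deviations have been studied for heights of order $\log N$ [1, 6, 17]. We know of no earlier large-deviation result for $\rho_N$.

This paper solves the problem for the planar field in both regimes.

1. In the shift regime we prove a full LDP for the measure $\rho_N$. The rate for $\rho_N(A)\ge p$ has no jumps, in contrast with the tree [19].
2. In the dilation regime we find the limit of $N^{-2J_A(p)}\log\mathbb P$ at every level $p$, with no continuity assumption. Interacting field theories appear in the answer, although the model is Gaussian.
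3. When $A$ is an interval, and more generally at a unique nondegenerate optimum, we identify the scaling limit of the conditioned field.

### 1.2. Main results

Throughout, $\xi$ is a standard normal variable. For a Borel set $A$ put
$$u(t,y)=P(y+\sqrt t\,\xi\in A),\qquad M_A(t)=\sup_y u(t,y),\qquad M_A=M_A(1).$$
Let $D=(0,1)^2$. For $h\in L^2(D)$ let $\Pi(h)=\int_D\nu(\cdot-h(z))\,dz$. Put $I(h)=\frac12\int_D|\nabla h|^2$ if $h\in H^1_0(D)$, and $I(h)=\infty$ otherwise.

**Theorem 1.1.** *The measures $\rho_N$ satisfy a full LDP in the weak topology, with speed $\ell$ and good rate function $Q(\rho)=\inf\{I(h):\Pi(h)=\rho\}$. For every Borel set $A$, the variables $\rho_N(A)$ satisfy a full LDP with speed $\ell$ and good rate function $Q_A(p)=\inf\{I(h):\Pi(h)(A)=p\}$. For every $p\in(\nu(A),M_A)$,*
$$\lim_{N\to\infty}\ell^{-1}\log\mathbb P(\rho_N(A)\ge p)=-Q_A(p)\in(-\infty,0).$$

Now let $A$ be bounded with positive Lebesgue measure, and let $p\in(M_A,1)$. By Lemma 2.3 there is a unique $s\in(0,1)$ with $M_A(s)=p$. The number $J=J_A(p)=1-s$ is the exponent of [15]. The function $u(s,\cdot)$ has finitely many global maximizers $y_i$, and
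$$u(s,y_i+y)=p-a_iy^{2k_i}+O(|y|^{2k_i+1}),\qquad a_i>0,\quad k_i\ge1 .$$

To state the answer we need the heat polynomials
$$H_j(t,y)=\sum_{i\le j/2}\frac{j!}{i!\,(j-2i)!}\Big(\frac t2\Big)^iy^{j-2i}.$$
For $\tau>0$, $H_j(-\tau,\cdot)$ is the $j$-th Wick power with variance $\tau$. Let $\Psi=\Psi_{R,K}$ be the centred Gaussian field on $\mathbb R^2/R\mathbb Z^2$ with covariance
$$\sum_{j\in\mathbb Z^2\setminus\{0\}}\Big(\frac1{4\pi^2|j|^2}-\frac1{4\pi^2|j|^2+K^2R^2}\Big)e^{2\pi i j\cdot(y-y')/R}.$$
For $a>0$ define
$$\mathcal E_k^{R,K}(a)=-\frac1{R^2}\log\int_{\mathbb R}E\exp\Big(-a\int H_{2k}\Big(-\frac{\log K}{2\pi},\,z+\Psi(y)\Big)dy\Big)dz. \tag{1.1}$$
We show that this has a finite limit $\mathcal E_k(a)$ as $R\to\infty$ with $R^{\alpha}\le K\le R^{2\alpha}$, where $\alpha=32(k+1)^2$. It is the vacuum energy density of the massless planar field with interaction $a:\!\phi^{2k}\!:$, both cutoffs being removed together. For $k=1$ it equals $\frac a{4\pi}(1-\log 2a)$.

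**Theorem 1.2.** *Let $A$ be a bounded Borel set of positive Lebesgue measure. For every $p\in(M_A,1)$ the limit*
$$\kappa_A(p)=-\lim_{N\to\infty}N^{-2J}\log\mathbb P(\rho_N(A)\ge p)$$
*exists.*

*(i) If all $k_i$ equal $k$, then*
$$\kappa_A(p)=32\max_{\lambda>0}\min_i\mathcal E_k(\lambda a_i)>0.$$
*For $k=1$ this is $\frac4\pi\beta e^{1-\beta}$, where $\beta=\frac{\log r}{r-1}$ and $r=\max_ia_i/\min_ia_i$, with $\beta=1$ if $r=1$.*

*(ii) If the $k_i$ are not all equal, then $\kappa_A(p)=0$, but $-\log\mathbb P(\rho_N(A)\ge p)\ge N^{2J}\ell^{-C}$ for some $C$ and all large $N$.*

*(iii) Always $\kappa_A(p)\le4/\pi$. Equality holds if and only if all $k_i$ equal $1$ and all $a_i$ coincide. This is the case for all but countably many $p$.*

Set $m=\sqrt{32}\,N^{-s}$. For $\vartheta\in C_c^\infty(\mathbb R^2)$ and $X\in V$, put
$$\phi_X(\vartheta)=m^2\sum_{x\in V}\vartheta(m(x-X))\,(\phi_x-y_1\sqrt\ell).$$

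**Theorem 1.3.** *In the setting of Theorem 1.2, suppose that $y_1$ is the only maximizer and that $k_1=1$. Under $\mathbb P(\,\cdot\mid\rho_N(A)\ge p)$, the measure $|V|^{-1}\sum_{X\in V}\delta_{\phi_X(\vartheta)}$ converges in probability to the centred Gaussian law with variance $\sigma_\vartheta^2=\int_{\mathbb R^2}\vartheta\,(1-\Delta)^{-1}\vartheta$.*

Thus the conditioned field, centred and viewed at scale $1/m$ from a uniform site, converges to the free field of unit mass on $\mathbb R^2$ in the sense of finite-dimensional distributions.

**Remark 1.4.** Theorem 1.3 applies to every bounded interval and every $p\in(M_A,1)$. For two symmetric intervals there can be a level at which the constant is that of the $\phi^4_2$ theory. See Section 4.2.

Section 2 contains the preliminary estimates. Section 3 proves Theorem 1.1, Theorem 1.2(i)–(ii) and Theorem 1.3. Section 4 proves Theorem 1.2(iii) and gives examples. Section 5 lists what remains open.

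## 2. Preliminaries

The constants $c,C>0$ do not depend on $N$ and may change from line to line.

### 2.1. Green functions and concentration

Write $v(\mu)=G^\mu_{\mathbb Z^2}(0,0)$.

**Lemma 2.1.** *Let $0<\mu\le1$.*

*(i) $v(\mu)=\frac1{4\pi}\log(32/\mu^2)+O(\mu)$.*

*(ii) Let $G=(W-\Delta_B)^{-1}$ with $W\ge0$. Suppose that $B$ contains a copy $B_x$ of the square of radius $d$ around $x$, and that $W=\mu^2$ on $B_x$. Then $|G(x,y)-G^\mu_{B_x}(x,y)|\le C\|G\|e^{-c\mu d}$ for all $y$. In particular,*
$$G(x,x)=v(\mu)+O\big((\|G\|+\mu^{-2})e^{-c\mu d}\big).$$

*Proof.* Part (i) follows from the classical formula $v(\mu)=\frac{2}{\pi(4+\mu^2)}\mathbf K\big(\frac4{4+\mu^2}\big)$, where $\mathbf K$ is the complete elliptic integral [13].

For (ii), let $(X_t)$ be the walk with generator $\Delta$ and let $T$ be its exit time from $B_x$. The difference equals $E_x[e^{-\mu^2T}G(X_T,y)]$. If $2\cosh\gamma-2=\mu^2$, then $e^{-\mu^2t}\cosh(\gamma(X_t-x)_i)$ is a martingale for $i=1,2$. Hence $E_xe^{-\mu^2T}\le Ce^{-c\mu d}$. ∎

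In every application of (ii) we have $\|G\|+\mu^{-2}\le N^C$ and $\mu d\ge c\ell^{3/2}$. The error is then smaller than any power of $1/N$.

We use two standard Gaussian inequalities. If $X$ has covariance at most $\sigma^2\,\mathrm{Id}$ and $F$ is $b$-Lipschitz, then
$$\log Ee^{F(X)-EF(X)}\le b^2\sigma^2/2. \tag{2.1}$$
If $X$ is a centred Gaussian field indexed by a probability space, with all variances at most $\sigma^2$, then for fixed $q\ge1$
$$P(\|X\|_{L^q}>t)\le Ce^{-ct^2/\sigma^2}. \tag{2.2}$$

**Lemma 2.2.** *Let $\eta$ be a Gaussian vector in $\mathbb R^B$ whose covariance has spectrum in $[1/9,\mu^{-2}]$, with $\mu\le1$. Let $\Sigma=\sum_xf_x(\eta_x)$, where the $f_x$ are Borel and $|f_x|\le b$. Then*
$$\log Ee^{\Sigma-E\Sigma}\le5b^2|B|\mu^{-2},\qquad P(|\Sigma-E\Sigma|\ge\delta|B|)\le2e^{-\delta^2\mu^2|B|/(20b^2)}.$$

*Proof.* Write $\eta=\eta'+\zeta$, where $\zeta$ is independent of $\eta'$ and has i.i.d. coordinates of variance $1/9$. Integrating $\zeta$ costs at most $b^2|B|/2$, by Hoeffding's lemma. The averaged functions are $3b$-Lipschitz, so (2.1) applies to $\eta'$. The second bound follows by Chernoff's inequality. ∎

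The lemma applies to the free field of mass $\mu\le1$, since $0\le-\Delta_B\le8$.

### 2.2. The heat flow

For a bounded Borel function $g$ put $u_g(t,y)=Eg(y+\sqrt t\,\xi)$. This function is analytic in $y$ and solves $\partial_tu_g=\frac12\partial_y^2u_g$. Each of its derivatives is bounded for $t$ bounded away from zero. So if $u_g(s,y_0+y)=by^j+O(|y|^{j+1})$, Taylor's formula gives
$$|u_g(s+t,y_0+y)-bH_j(t,y)|\le C(|y|+\sqrt{|t|})^{j+1}\qquad(|t|\le s/2,\ y\in\mathbb R). \tag{2.3}$$
The same holds for the $y$-derivatives of $u_g$.

**Lemma 2.3.** *Let $A$ be bounded with positive measure. Then $M_A(t)$ is continuous and strictly decreasing, and $M_A(0+)=1$. Each $u(t,\cdot)$ has finitely many global maximizers.*

*Proof.* The function $u(t,\cdot)$ is positive and analytic, and tends to zero at infinity. This gives the last claim. The identity $u(t+t',y)=Eu(t,y+\sqrt{t'}\xi)$ gives strict monotonicity. Continuity follows from the bound on $\partial_tu$. Finally, $u(t,y)\to1$ as $t\to0$ at a density point $y$ of $A$. ∎

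### 2.3. Transfer operators

Fix $\mu\in(0,1]$. Let $\mathbb E_{n,n'}$ be the expectation for the field of mass $\mu$ on the $n\times n'$ torus, where $n,n'\ge3$. With $\sigma_\mu=\frac12\log(\mu^2-\Delta_{\mathbb Z^2})(0,0)$, define
$$\mathcal Z_{n,n'}(U)=e^{\sigma_\mu nn'}\int e^{U(\phi)-\frac12\langle\phi,(\mu^2-\Delta)\phi\rangle}\prod_x\frac{d\phi_x}{\sqrt{2\pi}}=\mathcal Z_{n,n'}(0)\,\mathbb E_{n,n'}e^U .$$
Part (ii) of the next lemma is a lattice form of Nelson's symmetry argument [12]. Part (iii) is a form of the chessboard estimate [11].

**Lemma 2.4.** *(i) For $n\le n'$, $0\le\log\mathcal Z_{n,n'}(0)=\log^+\frac1{\mu n}+O(n'/n)$.*

*(ii) Let $U=\sum_xf(\phi_x)$ with $f$ bounded, and put $\Theta(n,n')=\log\mathcal Z_{n,n'}(U)$. Then $\Theta(n,n')/n$ is nonincreasing in $n$. For $n_0<n_1$ and every $n$,*
$$\frac{\Theta(n,n')}n\ge\frac{\Theta(n_1,n')-\Theta(n_0,n')}{n_1-n_0}.$$

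*(iii) Let $L$ be even and let $F_0$ be a bounded function of the field in the block $\{1,\dots,L/2-1\}^2$. Let $F$ be the sum of its translates by $\frac L2\mathbb Z^2$ on the torus of side $qL$. Let $\widetilde F$ be the sum of its four mirror images on the torus of side $L$. Then*
$$\mathcal Z_{qL,qL}(U+F)\le\mathcal Z_{L,L}(U+\widetilde F)^{q^2}.$$

*Proof.* (i) Let $p_t$ be the heat kernel of $\mathbb Z^2$, and let $\omega$ range over the nonzero periods of the torus. Then
$$\log\mathcal Z_{n,n'}(0)=\frac12\int_0^\infty e^{-\mu^2t}\,nn'\sum_{\omega}p_t(\omega)\,\frac{dt}t .$$
For $t\le n^2$ use $p_t(\omega)\le Ct|\omega|^{-4}$. For $t\ge n^2$ use $nn'\sum_\omega p_t(\omega)=1+O(n'/\sqrt t)$.

(ii) We have $\mathcal Z_{n,n'}(U)=\operatorname{Tr}T^n$, where $T$ acts on $L^2(\mathbb R^{n'})$ with kernel $e^{w(\phi)/2}e^{-|\phi-\phi'|^2/2}e^{w(\phi')/2}$. Here $e^w$ is the weight of one column. This operator is Hilbert–Schmidt and positive semidefinite. Hence $(\operatorname{Tr}T^n)^{1/n}$ is nonincreasing and at least $\|T\|$. Also $\operatorname{Tr}T^{n_1}\le\|T\|^{n_1-n_0}\operatorname{Tr}T^{n_0}$.

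(iii) Let $T'$ be the kernel obtained by integrating the interior of a vertical strip of width $L/2$, giving half weight to its two boundary columns. Then $\operatorname{Tr}T'^{\,2q}\le(\operatorname{Tr}T'T'^*)^q$. The last trace is the partition function of an $L\times qL$ torus made of the strip and its mirror image. Repeat the argument with horizontal strips. ∎

### 2.4. Standard large-deviation tools

We use the contraction principle and the invariance of an LDP with good rate function under exponential equivalence [9, Theorems 4.2.1 and 4.2.13]. The next statement is a case of [9, Theorem 4.2.16].

**Lemma 2.5.** *Suppose that $X_N^{(r)}$ satisfies an LDP with speed $\ell$ and rate $I_r$, and that for every $\delta>0$*
$$\lim_{r\to\infty}\limsup_{N\to\infty}\ell^{-1}\log P\big(\|X_N-X_N^{(r)}\|>\delta\big)=-\infty .$$
*If $I_\infty(x)=\sup_{\delta>0}\liminf_r\inf_{\|y-x\|<\delta}I_r(y)$ is good and $I_\infty\le I_r$ for all $r$, then $X_N$ satisfies a full LDP with rate $I_\infty$.*

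We also use the relative entropy inequalities
$$\log\mathbb Ee^U\ge\mathbb E_{\mathbb Q}U-\operatorname{Ent}(\mathbb Q|\mathbb P),\qquad-\log\mathbb P(E)\le\frac{\operatorname{Ent}(\mathbb Q|\mathbb P)+\log2}{\mathbb Q(E)}. \tag{2.4}$$

## 3. Proofs of the main theorems and properties of the vacuum energy

Theorem 1.1 follows the scheme of [19]: we prove an LDP for a coarse field and then contract it.

Theorem 1.2 requires exponential moments of $\rho_N(A)$. Lemma 2.4 reduces them to a torus whose side, in units of $1/m$, is a small power of $\ell$. On that torus the field stays near one maximizer. Averaging over the short scales then turns the indicator of $A$ into a Wick polynomial. A similar averaging selects the limiting interaction in the weak universality results of [14]. Our comparison holds for a whole range of torus sizes, and this proves that the limit of (1.1) exists. Theorem 1.3 follows by perturbing the same computation.

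### 3.1. Proof of Theorem 1.1

Write $\phi=\psi+\eta$ with independent terms, where $\eta$ has mass $\ell^2/N$. By Lemma 2.1, $\operatorname{Var}\eta_x=\ell+O(\log\ell)$ at distance at least $N/\sqrt\ell$ from $V^c$. Put $h_N(z)=\psi_{\lfloor Nz\rfloor}/\sqrt\ell$.

For a Borel function $f$ with $|f|\le1$, the conditional mean of $\rho_N(f)$ given $\psi$ is $\Pi(h_N)(f)+o(1)$, uniformly in $\psi$. Lemma 2.2 gives, for large $N$,
$$\mathbb P\big(|\rho_N(f)-\Pi(h_N)(f)|>\delta\big)\le2e^{-c\delta^2\ell^4}.$$
Countably many such $f$ metrize the weak topology. So $\rho_N$ is exponentially equivalent to $\Pi(h_N)$, and $\rho_N(A)$ to $\Pi(h_N)(A)$. The map $\Pi$ is continuous from $L^2(D)$ to total variation. It therefore suffices to prove the LDP for $h_N$ in $L^2(D)$ with rate $I$. We truncate in Fourier space, as is done at another speed in [17].

Let $e_j(z)=2\sin(\pi j_1z_1)\sin(\pi j_2z_2)$. With independent standard normals $\xi_j$,
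$$\psi_x=\sum_{j\in V}\Big(\frac1{\lambda_{j,N}}-\frac1{\lambda_{j,N}+\ell^4}\Big)^{1/2}\xi_j\,e_j(x/N),$$
where $\lambda_{j,N}\ge4|j|^2$ and $\lambda_{j,N}\to\pi^2|j|^2$. The step functions $e_j(\lfloor Nz\rfloor/N)$ are orthonormal and converge to $e_j$. Put
$$h_N^{(r)}=\ell^{-1/2}\sum_{|j|\le r}\frac{\xi_je_j}{\pi|j|}.$$
It satisfies the LDP whose rate is $I$ on the span of these $e_j$ and $\infty$ elsewhere.

The variable $\sqrt\ell\,\|h_N-h_N^{(r)}\|_2$ has second moment $O(\log\ell)$. Its Lipschitz constant in $(\xi_j)$ is at most $1/(2r)+o(1)$. By (2.1),
$$\limsup_N\ell^{-1}\log\mathbb P\big(\|h_N-h^{(r)}_N\|_2>\delta\big)\le-2r^2\delta^2 .$$
The function $I$ is good by Rellich's theorem, and Fourier truncation decreases it. So Lemma 2.5 applies with $I_\infty=I$, and both LDPs follow.

Now let $p\in(\nu(A),M_A)$ and $g_A=u(1,\cdot)$, so that $\Pi(h)(A)=\int_Dg_A(h)$. A function in $H_0^1$ that equals a suitable constant on most of $D$ has $\int g_A(h)>p$. Considering the multiples $th$, $0\le t\le1$, of admissible functions gives $\inf_{p'\ge p}Q_A(p')=Q_A(p)<\infty$.

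Let $h$ attain $Q_A(p)$. Then $h\ne0$, so $Q_A(p)>0$. The zeros of $g_A'$ form a countable set. If $g_A'(h)$ vanished almost everywhere, then $h$ would take countably many values, and so $\nabla h=0$ and $h=0$. Hence some $h'\in C_c^\infty(D)$ has $\int g_A'(h)h'>0$. The functions $h+\varepsilon h'$ show that $\inf_{p'>p}Q_A(p')\le Q_A(p)$. The two LDP bounds for $[p,1]$ therefore agree. ∎

### 3.2. The partition function on a small torus

Fix $s\in(0,1)$, $J=1-s$ and $k\ge1$. Put
$$m=\sqrt{32}\,N^{-s},\qquad S=m^2N^2=32N^{2J}.$$
Then $v(m)=s\ell+O(m)$.

**Assumption 3.1.** The function $g$ is bounded and Borel, $u_g(s,\cdot)\le0$, and $\limsup_{|y|\to\infty}u_g(s,y)<0$. The zeros $y_i$ of $u_g(s,\cdot)$ form a finite nonempty set, and $u_g(s,y_i+y)\sim-a_iy^{2k}$ with $a_i>0$.

On any finite graph define
$$U(\phi)=m^2\ell^k\sum_xg(\phi_x/\sqrt\ell),$$
and put $c_i=y_i\sqrt\ell$. With $\gamma=1/(8k+6)$, we use parameters
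$$\ell^{\gamma/4}\le R\le\ell^\gamma,\qquad R^\alpha\le K\le R^{2\alpha}. \tag{3.1}$$
Set $\tau=\frac{\log K}{2\pi}$, $L=2\lfloor R/(2m)\rfloor$ and $L_0=\lfloor1/m\rfloor$. Then $K\ge\ell^{k+1}$ and $\tau\asymp\log R\asymp\log\ell$. All estimates are uniform under (3.1).

**Lemma 3.2.** *Let $\phi$ have mass $\mu\le m$ on a torus $B$ with both sides at least $L_0$. Write $\phi=\psi+\eta$ with independent terms, where $\eta$ has mass $Km$. Then*
$$0\le\log E[e^U\mid\psi]-m^2\sum_xf(\psi_x)\le Cm^2|B|\ell^{-2},$$
*where the function $f$ satisfies, for all $z,y\in\mathbb R$,*
$$|f(c_i+z)+a_iH_{2k}(-\tau,z)|\le C\ell^{-1/2}(|z|+\tau)^{2k+1}, \tag{3.2}$$
$$f(y)\le C\tau^k-c\min\big(\min_i|y-c_i|^{2k},\ \ell^k\big). \tag{3.3}$$

*Proof.* By Lemma 2.1, $\operatorname{Var}\eta_x=s\ell-\tau'$ with $\tau'=\tau+O(N^{-c})$. Take $f(y)=\ell^ku_g(s-\tau'/\ell,\,y/\sqrt\ell)$. The first claim follows from Jensen's inequality and Lemma 2.2, because $\ell^{2k}K^{-2}\le\ell^{-2}$. The bound (3.2) is (2.3).

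Since $H_{2k}(-\tau,z)\ge\frac12z^{2k}-C\tau^k$, (3.2) implies (3.3) within distance $\delta\sqrt\ell$ of the $c_i$, for a small fixed $\delta$. At all other points $f\le-c\ell^k$, by Assumption 3.1. ∎

**Proposition 3.3.** *Uniformly in $\mu\in[N^{-2},m\ell^{-2}]$,*
$$\log\mathcal Z_{L,L}(U)=-R^2\min_i\mathcal E_k^{R,K}(a_i)+O(R).$$
*Moreover $|\mathcal E_k^{R,K}(a_i)|\le C\tau^k$.*

*Proof.* *Step 1: the zero mode.* Write $\psi=z+\psi'$, where $z$ is the spatial average of $\psi$. It is independent of $\psi'$ and has variance $(1+o(1))(\mu L)^{-2}$. By Lemma 2.4(i), $\mathcal Z_{L,L}(0)\asymp1/(\mu L)$. So Lemma 3.2 gives
$$\mathcal Z_{L,L}(U)=e^{O(1)}\int_{\mathbb R}E\exp\Big(m^2\sum_xf(z+\psi'_x)\Big)\varpi(z)\,dz, \tag{3.4}$$
where $\varpi(z)=e^{-z^2/(2\operatorname{Var}z)}$. We have $\frac12\le\varpi\le1$ on $[-\ell,\ell]$, and $\int\varpi\le CN^2$.

*Step 2: coupling with $\Psi$.* View $\psi'$ as a step function on $\mathbb R^2/R\mathbb Z^2$. Both $\psi'$ and $\Psi$ have variances at most $C\tau$. Use the same Gaussian coefficients for their Fourier modes $j$ with $0<|j|\le L^{1/4}$.

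For these modes the variances agree up to a factor $1+O(\mu^2L^2+L^{-1/2})$, and the phases agree up to $O(L^{-3/4})$. The remaining modes have total variance $O(K^2R^2L^{-1/2})$. Hence $\psi'-\Psi$ has variances at most $\ell^{-7}$.

Let $\|\cdot\|$ be the $L^{2k+1}$ norm for the uniform probability measure, and put
$$\mathcal G=\{\|\psi'\|\le R^2,\ \|\psi'-\Psi\|\le1/\ell\}.$$
By (2.2), $P(\mathcal G^c)\le e^{-R^3}$.

*Step 3: the continuum integral.* Call a quantity *negligible* if it is at most $e^{-R^{5/2}}$. The field $\Psi$ has spatial mean zero, so
$$\int H_{2k}(-\tau,z+\Psi)\,dy\ge R^2\big(\tfrac12z^{2k}-C\tau^k\big).$$
Therefore the integral in (1.1) is at most $e^{CR^2\tau^k}$, and the contributions of $\mathcal G^c$ and of $|z|>4R^2$ are negligible. By Jensen's inequality on $|z|\le1$, the integral is at least $e^{-CR^2\tau^k}$. This proves the bound on $|\mathcal E_k^{R,K}(a_i)|$.

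*Step 4: localization in (3.4).* By (3.3), the exponent in (3.4) never exceeds $CR^2\tau^k$. The following three contributions are negligible.

- *The range $|z|>\ell$.* Outside an event of probability $Ce^{-c\ell^2/\tau}$ we have $\|\psi'\|\le\ell/4$. Then half of the sites have $|z+\psi'_x|\ge\ell/2$, and the exponent is at most $-cR^2\ell^k$. Both bounds absorb the factor $CN^2=Ce^{4\pi\ell}$.
- *The range $|z|\le\ell$ on $\mathcal G^c$.* This contributes at most $2\ell\exp(CR^2\tau^k-R^3)$.
- *The range $|z|\le\ell$, $\min_i|z-c_i|>4R^2$, on $\mathcal G$.* Half of the sites have $|\psi'_x|\le2R^2$, so the exponent is at most $-cR^{4k+2}$.

*Step 5: the main term.* Suppose that $\mathcal G$ holds and $|z-c_i|\le4R^2$. By (3.2) and Hölder's inequality,
$$m^2\sum_xf(z+\psi'_x)=-a_i\int H_{2k}(-\tau,z-c_i+\Psi)\,dy+O\big(\ell^{-1/2}R^{4k+4}\big).$$
The error is $O(R)$, because $R^{4k+3}\le\ell^{1/2}$. Summing over $i$ and using Step 3 finishes the proof. ∎

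### 3.3. Large tori and the function $\mathcal E_k$

**Proposition 3.4.** *The limit $\mathcal E_k(a)$ exists and is finite for every $a>0$. If $\mu=m\ell^{-2}$ and $N'\asymp N$, then*
$$\lim_{N\to\infty}\frac1{m^2N'^2}\log\mathbb E_{N',N'}e^U=-\min_i\mathcal E_k(a_i).$$

*Proof.* Use the notation of Lemma 2.4(ii), and note that $\Theta$ is symmetric. By Lemma 2.4(i), Lemma 3.2 and (3.3), we have $\Theta(L_0,L)\le b$, where $b:=CR\tau^k$. Lemma 2.4(ii) gives $\Theta(N',L_0)\le N'b/L$, and also
$$\Theta(N',L)\ge\frac{N'}{L-L_0}\big(\Theta(L,L)-b\big),\qquad\Theta(N',N')\ge\frac{N'}{L-L_0}\big(\Theta(N',L)-\Theta(N',L_0)\big).$$
Together with monotonicity, these yield
$$\frac{\Theta(L,L)-2b}{(L-L_0)^2}\le\frac{\Theta(N',N')}{N'^2}\le\frac{\Theta(L,L)}{L^2}.$$
By Proposition 3.3, for large $N$ and all $R,K$ satisfying (3.1),
$$\Big|\frac{\Theta(N',N')}{m^2N'^2}+\min_i\mathcal E_k^{R,K}(a_i)\Big|\le R^{-1/2}. \tag{3.5}$$
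The first term does not depend on $R$ or $K$.

Given $a>0$, there is a bounded $g$ with $u_g(s,y)=-a(4k)^k(1-e^{-y^2/(4k)})^k$. Indeed, the right side is a constant plus a combination of Gaussian functions of variance at least $2>s$. This $g$ satisfies Assumption 3.1 with one zero and coefficient $a$.

For large $R\le R'\le R^2$, choose $N$ with $\ell\sim R^{3/\gamma}$. Then both $R$ and $R'$ satisfy (3.1). So (3.5) gives $|\mathcal E_k^{R,K}(a)-\mathcal E_k^{R',K'}(a)|\le2R^{-1/2}$ for all allowed $K,K'$. Summing along $R,R^2,R^4,\dots$ shows that the limit exists.

The last claim follows from (3.5), since $\log\mathcal Z_{N',N'}(0)=O(1)$. ∎

**Proposition 3.5.** *The function $\mathcal E_k$ is concave. It is positive near $0$ and tends to $-\infty$ at infinity. Moreover $\mathcal E_1(a)=\frac a{4\pi}(1-\log2a)$.*

*Proof.* Concavity is Hölder's inequality. For the next two claims it suffices to show that, for $t>0$,
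$$\frac{\mathcal E_k(ae^{-4\pi t})}{ae^{-4\pi t}}\ge\frac{\mathcal E_k(a)}a+k!\,t^k. \tag{3.6}$$
Take $K=R^{3\alpha/2}$, and put $R'=e^{-2\pi t}R$, $K'=e^{2\pi t}K$ and $\tau'=\frac{\log K'}{2\pi}=\tau+t$. Rescaling space turns the integral defining $\mathcal E_k^{R,K}(ae^{-4\pi t})$ into the one for $\Psi_{R',K'}$ with interaction $aH_{2k}(-\tau'+t,\cdot)$.

Let $\xi_k$ have the law given by $k$-point Gauss–Hermite quadrature. Its first $2k-1$ moments are those of $\xi$, and $E\xi^{2k}-E\xi_k^{2k}=k!$. Hence
$$H_{2k}(-\tau'+t,y)=EH_{2k}(-\tau',y+\sqrt t\,\xi_k)+k!\,t^k .$$
Jensen's inequality over $\xi_k$ and the translation invariance of $dz$ now give
$$R^2\,\mathcal E_k^{R,K}(ae^{-4\pi t})\ge R'^2\big(\mathcal E_k^{R',K'}(a)+a\,k!\,t^k\big).$$
Letting $R\to\infty$ proves (3.6).

For $k=1$, (1.1) is a Gaussian integral. Its determinant gives a Riemann sum of a radially decreasing function bounded by $\log(1+2a|\cdot|^{-2})$. Replacing the sum by an integral costs $O(1/R)$, so
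$$\mathcal E_1^{R,K}(a)=-a\tau+\frac1{8\pi}\int_0^\infty\log\Big(1+\frac{2aK^2}{x(x+K^2)}\Big)dx+O(1/R).$$
The integral equals $2a\big(1+\log\frac{K^2}{2a}\big)+o(1)$, which gives the formula. ∎

### 3.4. From the torus to the square

Put $d=\lfloor N^{1-J/2}\rfloor$, and let $V^\circ$ be the set of sites at distance more than $d$ from $V^c$. We use two properties of $U$, on $V$ and on tori of side between $N$ and $N+L$:

- $|U|\le C\ell^kS$;
- $U$ changes by $o(S)$ if the field is altered or discarded outside $V^\circ$.

By the first property, events of probability at most $\exp(-N^{2J+c})$ can be ignored in expectations of $e^U$.

**Lemma 3.6.** *(i) Let $N'$ be the least multiple of $L$ with $N'\ge N$, and let $\mu=N^{-2}$. Then $\mathbb Ee^U\le e^{o(S)}\,\mathbb E_{N',N'}e^U$. Consequently*
$$\limsup_{N\to\infty} S^{-1}\log\mathbb Ee^U\le-\min_i\mathcal E_k(a_i).$$

*(ii) Fix an integer $q$ and $\delta>0$. Let $U_1,\dots,U_{q^2}$ be independent copies of $U$ for the field of mass $m\ell^{-2}$ on the torus of side $\lfloor(N-1)/q\rfloor$. Then*
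$$\mathbb P(U\ge0)\ge e^{-o(S)}\Big(P\Big(\sum_jU_j\ge\delta S\Big)-e^{-cN^2}\Big).$$

*Proof.* (i) The density of $\mathbb P$ with respect to the field of mass $\mu$ on $V$ is at most $e^{\mu^2\|\phi\|_2^2/2}$. By (2.1), $\mathbb P(\|\phi\|_2>N^2)\le e^{-cN^2}$. So we may give $\phi$ the mass $\mu$.

By the Markov property, the torus field on $V$ equals $\phi+\varphi$, where $\varphi$ is independent of $\phi$ and $(\mu^2-\Delta)\varphi=0$ in $V$. The spatial average of the torus field has variance of order $N^2$, and the independent remainder has variances $O(\ell)$. By the maximum principle, the event $\max|\varphi|\le\ell^2$ has probability at least $c/N$. Fix such a $\varphi$.

Let $\chi$ equal $1$ on $V^\circ$, vanish outside $V$, and have increments at most $1/d$. Put $h=\chi\varphi$. Summation by parts gives
$$\langle h,(\mu^2-\Delta)h\rangle=\sum_{\text{edges }\{x,y\}}\varphi_x\varphi_y(\chi_x-\chi_y)^2\le C\ell^4N/d\le N^J .$$
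Thus the Cameron–Martin density of $\phi+h$ is at least $\exp(-2N^{7J/4})$, outside an event of probability $\exp(-N^{5J/2}/2)$. Therefore $Ee^{U(\phi+h)}\ge e^{-o(S)}Ee^{U(\phi)}$. Since $h=\varphi$ on $V^\circ$, the first claim follows. The second follows from Lemma 2.4(i), Lemma 2.4(iii) with $F=0$, and Propositions 3.3 and 3.4.

(ii) Let $\mathbb P^\mu$ be the law of the field of mass $\mu=m\ell^{-2}$ on $V$. For every event $E$,
$$\mathbb P(E)\ge\mathbb P^\mu(E)\,\mathbb Ee^{-\mu^2\|\phi\|_2^2/2}\ge e^{-C\mu^2\ell N^2}\,\mathbb P^\mu(E),$$
and $\mu^2\ell N^2=o(S)$.

Place $q^2$ disjoint squares of side $\lfloor(N-1)/q\rfloor$ in $V$, and remove from each a boundary layer of width $2d$. Let $B$ be the union of what remains. By Lemma 2.1(ii), the covariances on $B$ of $\mathbb P^\mu$ and of the independent torus fields differ entrywise by at most $e^{-N^c}$. Both matrices are at least $\frac19\mathrm{Id}$.

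So the two densities differ by a factor at most $2$ on $\{\max_B|\phi_x|\le N^2\}$. The complement of this set has probability at most $e^{-cN^2}$. The sites outside $B$ contribute $o(S)$ to $U$ and to $\sum_jU_j$. ∎

The next lemma gives the cost of Gaussian strategies.

**Lemma 3.7.** *Fix $\theta_1,\theta_2\ge0$ with sum $1$, and $t_1,t_2\in\mathbb R$. Let $z_1,z_2$ be bounded as $N\to\infty$, and put $w=\sum_i\theta_ie^{4\pi t_i}$. There is a Gaussian law $\mathbb Q$ on $\mathbb R^V$ with*
$$\mathbb E_{\mathbb Q}\,\rho_N(A)=\sum_i\theta_i\,u(s-t_i/\ell,z_i)+O(N^{-c}),\qquad\operatorname{Ent}(\mathbb Q|\mathbb P)=\frac{(w+o(1))S}{8\pi}.$$
*If this expectation is at least $p+\ell^{-C}$, then $-\log\mathbb P(\rho_N(A)\ge p)\le(\frac4\pi w+o(1))N^{2J}$.*

*Proof.* Cut $V$ into two strips with area fractions $\theta_i$, and put $W=m^2e^{4\pi t_i}$ on strip $i$. Let $V_i$ be the set of sites of strip $i$ at distance more than $d$ from its boundary. Choose $h$ equal to $z_i\sqrt\ell$ on $V_i$ and zero outside $V$, with $\|\nabla h\|_2^2\le C\ell N/d=o(S)$.

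Put $G_t=(tW-\Delta_V)^{-1}$, and let $\mathbb Q$ have mean $h$ and covariance $G_1$. Lemma 2.1 gives the formula for the expectation. Also
$$\operatorname{Ent}(\mathbb Q|\mathbb P)=\tfrac12\|\nabla h\|_2^2+\tfrac12\int_0^1\sum_xW_x\big(G_t(x,x)-G_1(x,x)\big)dt .$$
For $x\in V_1\cup V_2$ and $t\ge\ell^{-2}$, the last difference is $\frac1{4\pi}\log\frac1t+o(1)$. It always lies in $[0,C\ell]$. This gives the entropy.

Under the final hypothesis, Lemma 2.2 gives $\mathbb Q(\rho_N(A)\ge p)\to1$. Apply (2.4). ∎

### 3.5. Proof of Theorem 1.2(i) and (ii)

(i) Let $Y$ be the functional $U$ for $g=\mathbf 1_A-p$, so that $\{\rho_N(A)\ge p\}=\{Y\ge0\}$. For each $\lambda>0$, the function $\lambda g$ satisfies Assumption 3.1. Put $\Lambda(\lambda)=-\min_i\mathcal E_k(\lambda a_i)$. By Lemma 3.6(i),
$$\limsup S^{-1}\log\mathbb P(Y\ge0)\le\inf_{\lambda>0}\Lambda(\lambda).$$

By Proposition 3.5, $\Lambda$ is convex, negative near $0$, and tends to $+\infty$. Apply Lemma 3.7 with $\theta_1=1$, $z_1=y_1$ and $t_1=-t$. By (2.3), $\mathbb E_{\mathbb Q}Y\ge-C_tS$. So (2.4) and Lemma 3.6(i) give
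$$\Lambda(\lambda)\ge-C_t\lambda-e^{-4\pi t}/(8\pi)\qquad\text{for every }t>0.$$
Hence $\Lambda(0+)=0$, and $\Lambda$ has a largest minimizer $\lambda_*\in(0,\infty)$, with $\Lambda(\lambda_*)<0$.

For the lower bound, choose differentiability points $\lambda_-<\lambda_*<\lambda_+$ within $\varepsilon$ of $\lambda_*$. Their slopes satisfy $\Lambda'_-\le0<\Lambda'_+$. Choose $q$ and $\theta\in q^{-2}\mathbb Z\cap[0,1]$ such that
$$0<\theta\Lambda_+'+(1-\theta)\Lambda_-'<\varepsilon .$$
Consider one torus from Lemma 3.6(ii), and put $S'=S/q^2$. By Proposition 3.4 and Chernoff's inequality, $Y/S'\to\Lambda'_\pm$ in probability under the law tilted by $e^{\lambda_\pm Y}$. Undoing the tilt gives, for every $\delta>0$,
$$\liminf\frac1{S'}\log P\big(Y\ge(\Lambda'_\pm-\delta)S'\big)\ge\Lambda(\lambda_\pm)-\lambda_\pm\Lambda'_\pm .$$
Impose the event with sign $+$ on $\theta q^2$ tori, and the event with sign $-$ on the others. For small $\delta$, Lemma 3.6(ii) yields
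$$\liminf S^{-1}\log\mathbb P(Y\ge0)\ge\theta\big(\Lambda(\lambda_+)-\lambda_+\Lambda'_+\big)+(1-\theta)\big(\Lambda(\lambda_-)-\lambda_-\Lambda'_-\big).$$
The right side tends to $\Lambda(\lambda_*)$ as $\varepsilon\to0$. Since $S=32N^{2J}$, this proves the general formula.

For $k=1$ we have $32\mathcal E_1(a)=\frac4\pi\omega(2a)$, where $\omega(w)=w(1-\log w)$. This function is concave, with maximum $1$ at $w=1$. For $r>1$, the max–min is attained when $\omega(w)=\omega(w/r)$, that is, at $w=e^{1-\beta}$. There $\omega(w)=\beta e^{1-\beta}$.

(ii) The Hermite polynomial $H_{2k_i}(-1,\cdot)$ takes negative values. So by (2.3), for each $i$ there are $\zeta\in\mathbb R$ and $b>0$ with
$$u(s-1/\ell,\ y_i+\zeta/\sqrt\ell)\ge p+b\,\ell^{-k_i} \tag{3.7}$$
for large $N$. Also, for fixed $t>0$,
$$u(s+t/\ell,\ y_i)=p-\big(a_i(2k_i-1)!!\,t^{k_i}+o(1)\big)\ell^{-k_i}. \tag{3.8}$$

Suppose that $k_1<k_2$. In Lemma 3.7, use (3.7) at $y_1$ on a fraction $\theta>0$ of the square, and (3.8) at $y_2$ on the rest. The gain exceeds the loss for every fixed $\theta$ and $t$. The cost is at most $\frac4\pi(\theta e^{4\pi}+e^{-4\pi t})N^{2J}(1+o(1))$. Letting $\theta\to0$ and $t\to\infty$ gives $\kappa_A(p)=0$.

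Finally let $k=\max_ik_i$. We have $u(s,y)\le p-c\min(\min_i|y-y_i|^{2k},1)$. Averaging gives $M_A(s+t)\le p-ct^k$ for small $t>0$. Write $\phi=\psi+\eta$ with $\eta$ of mass $m/2$. On $V^\circ$ we have $\operatorname{Var}\eta_x\ge s\ell+c$. Hence $\mathbb E[\rho_N(A)\mid\psi]\le p-c\ell^{-k}$, and Lemma 2.2 gives $\mathbb P(\rho_N(A)\ge p)\le2\exp(-c\ell^{-2k}S)$. ∎

### 3.6. Proof of Theorem 1.3

Take $g=(\mathbf 1_A-p)/(2a_1)$. It satisfies Assumption 3.1 with $k=1$ and coefficient $1/2$, and $\mathcal E_1(1/2)=1/(8\pi)$. Let $\Phi$ be bounded and Lipschitz with $E\Phi(\sigma_\vartheta\xi)=0$. Put
$$F=m^2\sum_X\Phi(\phi_X(\vartheta)).$$
The sum is over those $X$ for which the lattice points of $X+m^{-1}\operatorname{supp}\vartheta$ lie in a single block of Lemma 2.4(iii). This omits $o(N^2)$ sites. We claim that, for $|\varepsilon|\le1$,
$$\limsup S^{-1}\log\mathbb Ee^{U+\varepsilon F}\le-\frac1{8\pi}+C\varepsilon^2. \tag{3.9}$$

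The functional $U+\varepsilon F$ has the two properties listed in Section 3.4. So the proof of Lemma 3.6(i) and Lemma 2.4(iii) reduce (3.9) to a bound on $\mathcal Z_{L,L}(U+\varepsilon\widetilde F)$.

We have $|\widetilde F|\le CR^2$, and $\widetilde F$ is $Cm^2$-Lipschitz in each coordinate. The field $\eta$ of Lemma 3.2 contributes variance $O(K^{-2})$ to each $\phi_X(\vartheta)$. By the Cauchy–Schwarz inequality and (2.1), integrating $\eta$ therefore replaces $\widetilde F(\psi+\eta)$ by $\widetilde F(\psi)$, with an error $o(R^2)$ in the exponent.

Steps 3 and 4 of Proposition 3.3 are unaffected, since $|\widetilde F|\le CR^2$. On $\mathcal G$, replacing $\psi'$ in $\widetilde F$ by the cell averages $\overline\Psi$ of $\Psi$ costs $O(R^2/\ell)$. Hence
$$\mathcal Z_{L,L}(U+\varepsilon\widetilde F)\le e^{-R^2/(8\pi)+o(R^2)}\,E^*e^{\varepsilon\widetilde F(c_1+z+\overline\Psi)}.$$
Here $E^*$ is the normalized measure proportional to $e^{-\frac12\int(z+\Psi)^2}\,dz\,dP$.

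Under $E^*$, the field $z+\Psi$ is centred Gaussian. Its covariance has Fourier multiplier $(1+|\omega|^2+|\omega|^4/K^2)^{-1}\le1$, for $\omega\in\frac{2\pi}R\mathbb Z^2$. So each linear statistic in $\widetilde F$ has variance tending uniformly to $\sigma^2_\vartheta$; reflecting $\vartheta$ does not change this value. Thus $E^*\widetilde F=o(R^2)$. Moreover $\widetilde F$ is $CR$-Lipschitz in the $L^2$ norm of $z+\Psi$. By (2.1),
$$\log E^*e^{\varepsilon\widetilde F}\le o(R^2)+C\varepsilon^2R^2,$$
which proves (3.9).

By Theorem 1.2, $\mathbb P(U\ge0)=\exp(-S/(8\pi)+o(S))$. For $\delta>0$ and $0<\varepsilon\le1$, (3.9) then gives
$$\mathbb P(|F|\ge\delta S\mid U\ge0)\le2\exp\big(S(C\varepsilon^2-\varepsilon\delta+o(1))\big).$$
This tends to zero for small $\varepsilon$, and the theorem follows. ∎

## 4. The criterion for the constant $4/\pi$ and examples

### 4.1. Proof of Theorem 1.2(iii)

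If all $k_i$ equal $1$, the criterion follows from part (i), because $\beta e^{1-\beta}<1$ for $\beta<1$. If the $k_i$ differ, then $\kappa_A(p)=0$.

Suppose that all $k_i$ equal $k\ge2$. In Lemma 3.7, use (3.7) on a fraction $\theta=Ct^k$ of the square and (3.8) on the rest, both at $y_1$. For large $C$ the gain exceeds the loss. Hence
$$\kappa_A(p)\le\tfrac4\pi\big(Ct^ke^{4\pi}+e^{-4\pi t}\big),$$
which is less than $4/\pi$ for small $t$.

It remains to show that the criterion fails for at most countably many $s$. Since $\partial_t^2u$ is bounded for $t$ away from zero, $M_A(t)$ is locally the sum of a convex function and a smooth one. So it is differentiable outside a countable set. At a point $s$ of differentiability,
$$M_A'(s)=\partial_tu(s,y_i)=\tfrac12\partial_y^2u(s,y_i)\qquad\text{for every }i.$$
Thus the criterion holds at $s$ unless $\partial_yu$ and $\partial_y^2u$ have a common zero $(s,y_0)$.

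Such common zeros are isolated, as in Sturm's theory [2]. Indeed, suppose that $\partial_yu(s,\cdot)$ vanishes to order $j\ge2$ at $y_0$, and that other common zeros accumulate at $(s,y_0)$. Parabolic rescaling and (2.3) give a point $(t,y)\ne(0,0)$ with $H_j(t,y)=H_{j-1}(t,y)=0$. If $t=0$, then $y=0$, which is excluded. If $t\ne0$, the recurrence $H_j=yH_{j-1}+(j-1)tH_{j-2}$ leads to $H_0=0$, which is false. Hence there are only countably many common zeros. ∎

### 4.2. Examples

**Example 4.1 (one interval).** Let $A$ be an interval of length $2b$. Its midpoint is the only maximizer of $u(t,\cdot)$, and it is nondegenerate. For $p\in(M_A,1)$ define $z_p>b$ by $\nu([-z_p,z_p])=p$. Then $s=b^2/z_p^2$, and
$$-\log\mathbb P(\rho_N(A)\ge p)\sim\frac4\pi\,N^{2-2b^2/z_p^2}.$$
Theorem 1.3 applies for every such $p$.

**Example 4.2 (two intervals).** Let $A=[-b_2,-b_1]\cup[b_1,b_2]$ with $0<b_1<b_2\le1$. This family was considered in [19]. Put
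$$s_*=\frac{b_2^2-b_1^2}{2\log(b_2/b_1)}\in(0,1).$$
Then $b_1e^{-b_1^2/(2s_*)}=b_2e^{-b_2^2/(2s_*)}$, and so
$$\partial_yu(s_*,y)=c\,e^{-y^2/(2s_*)}\Big(\frac{\sinh(b_1y/s_*)}{b_1}-\frac{\sinh(b_2y/s_*)}{b_2}\Big).$$
This is negative for $y>0$ and vanishes to order three at $0$. So $0$ is the only maximizer, with $k=2$. At the level $p_*=u(s_*,0)$,
$$\kappa_A(p_*)=32\max_{a>0}\mathcal E_2(a)\in(0,4/\pi).$$
The constant is thus the maximal vacuum energy of the $\phi^4_2$ theory, up to the factor $32$. It does not depend on $b_1$ or $b_2$.

## 5. Discussion

The value $4/\pi$ has a simple origin. To reduce the variance to $s\ell$, the field acquires the mass $m$ with $m^2=32N^{-2s}$, and a mass $m$ costs entropy $m^2/(8\pi)$ per site. The value depends on the exact normalization $\ell=(2\pi)^{-1}\log N$. The creation of a mass by a weak bounded potential is familiar from pinning models [7, 10]. Here the mass comes from conditioning alone.

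Three questions remain open.

1. We do not treat the boundary level $p=M_A$ between the two regimes.
2. In Theorem 1.2(ii), the order of $\log\mathbb P$ is determined only up to a power of $\log N$.
3. For $k\ge2$ we find the constant but not the conditioned field. We expect its local limits to be $P(\phi)_2$ Gibbs states.

The lattice analogue of the non-Gaussian steps in [8, 19] is a gradient field with a non-quadratic potential. Lemma 2.4 rests on reflection positivity and has counterparts for many such fields. Lemma 3.2 uses the Gaussian decomposition and would need a replacement.
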